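\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the Feynman--Kac formula for the heat equation\\
with fractional noise of Hurst parameter $H<1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Lu and Nualart showed that the Feynman--Kac formula gives a weak
Stratonovich solution of the heat equation with a multiplicative Gaussian noise
which is fractional in time, with Hurst parameter $H<1/2$, and H\"older
continuous in space. We give a short proof under the same hypotheses. An
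exponential change of unknown reduces the theorem to a chain rule in one
variable, and this follows from the trapezoidal rule and one second moment
computation. Neither Malliavin calculus nor fractional calculus is used.
\end{abstract}

\section{Introduction}

Let $W$ be a Gaussian field which is a fractional Brownian motion in time, with
Hurst parameter $H<\frac12$, and whose spatial covariance $Q$ is locally
$\gamma$-H\"older continuous and has subquadratic growth. For a bounded
measurable function $u_0$ on $\R^d$, we study the equation
\begin{equation}\label{she}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\,\frac{\partial W}{\partial t}(t,x),
\qquad u(0,x)=u_0(x).
\end{equation}
Hu, Lu and Nualart \cite[Theorem 5.3]{HLN} proved that if
$H>\frac12-\frac\gamma4$, then a weak solution is
\begin{equation}\label{fk}
u(t,x)=E^B\Big[u_0(B^x_t)\exp\int_0^tW(ds,B^x_{t-s})\Big].
\end{equation}
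Here $B^x=x+B$, and $B$ is a standard Brownian motion in $\R^d$ independent of
$W$. Our purpose is to give a simpler proof of this theorem, which is restated
as Theorem~\ref{main} below.

The formula was preceded by that of Hu, Nualart and Song \cite{HNS} for
fractional sheets with Hurst parameters above $\frac12$. In \cite{HLN} the
integral in \eqref{fk} is constructed by fractional integration by parts. The
equation is then verified with Malliavin calculus, by splitting an error term
into a divergence and a trace. Chen, Hu, Kalbasi and Nualart \cite{CHKN}
shortened the construction of the integral and studied intermittency, under a
global bound on the spatial increments of $W$. The work closest in method to
ours is that of Hu and L\^e \cite[Section 4]{HL}. For $W$ differentiable in
space, they show that \eqref{fk} is finite path by path and satisfies a
transformed equation in which $\partial_tW$ no longer appears.

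Our proof is built on a solution $v$ of the additive equation
$\partial_tv=\frac12\Delta v-v+\partial_tW$. The condition
$H>\frac12-\frac\gamma4$ makes $\nabla v$ a H\"older continuous function, and
this has two consequences. First, the rough part of the exponent in \eqref{fk}
becomes an It\^o integral of $\nabla v$, which is exponentially integrable in
$B$. Second, $w=e^{-v}u$ is governed by a parabolic equation with H\"older
coefficients, so it is differentiable in time. Only the factor $e^v$ of $u$ is
then rough in time, and it remains to justify $de^v=e^v\circ dv$ at a fixed
point $x$. The error in this chain rule is a weighted cubic variation of a
scalar fractional Brownian motion, and it vanishes because $H>\frac14$.

The individual devices are known. The use of It\^o's formula is taken from
\cite{HL}, where it is traced to the It\^o--Tanaka trick of \cite{FGP}.
Dividing by the exponential of a solution of the linear equation is the method
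of Hairer and Labb\'e \cite{HaL}. The link between symmetric integrals and cubic
variation comes from \cite{GRV,GNRV}, and the dyadic summation in
Lemma~\ref{chain} is a form of Young's argument \cite{Y}. Our contribution is
to combine them into a proof of the Stratonovich equation itself.

No moment of $u$ is needed, and this matters for the full range $M<2$ of the
growth exponent of $Q$. Theorem 4.1 of \cite{HLN} asserts that $u(t,x)$ has
moments of all orders. That is true for $M<1+2H$, but it can fail for $M>1+2H$.
The underlying variance bound \cite[Proposition 3.6]{HLN} lacks a term involving
the H\"older norm of the path; compare \cite[Section 2]{CHKN}. The main theorem
nevertheless holds for every $M<2$.

Section~\ref{s2} lists the hypotheses and the classical facts that we use.
Section~\ref{s3} constructs the integral in \eqref{fk} and the field $v$.
Section~\ref{s4} shows that $u$ is well defined and that $e^{-v}u$ is regular,
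and Section~\ref{s5} proves the theorem. The statements about moments are
proved in the Appendix, on which nothing else depends.

\section{Preliminaries}\label{s2}

Let $W=\{W(t,x),\,t\in\R,\,x\in\R^d\}$ be a centered Gaussian field with
\[
E[W(t,x)W(s,y)]=\tfrac12\big(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\big)Q(x,y).
\]
As in \cite{HLN}, we assume that there are $M\in[0,2)$, $\gamma\in(0,1]$ and
$c_0>0$ such that, for every $K>0$ and all points of norm at most $K$,
\begin{itemize}
\item[(Q1)] $Q(x,y)\le c_0(1+K)^M$,
\item[(Q2)] $|Q(x,y)-Q(x',y')|\le c_0(1+K)^M(|x-x'|^\gamma+|y-y'|^\gamma)$.
\end{itemize}
Throughout, $\frac12-\frac\gamma4<H<\frac12$. In particular $H>\frac14$. We fix
$T>0$ and exponents
\[
a\in(\tfrac14,H),\qquad b\in(0,\tfrac\gamma2),\qquad m\in(\tfrac M2,1)
\qquad\text{such that}\qquad \kappa:=a+\tfrac b2-\tfrac12>0 .
\]
The letter $c$ stands for positive deterministic constants, and $C$ for almost
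surely finite constants which may depend on the path of $W$. Neither depends on
the approximation parameter $\ep\le1$. We write $P_t$ for the semigroup
generated by $\frac12\Delta$, and $\br x=1+|x|$.

Put $q(x)=W(1,x)$ and let $\|\cdot\|_2$ be the norm of $L^2(\Omega)$. By (Q1)
and (Q2),
\begin{equation}\label{q}
\|q(x)\|_2^2\le c\br x^M,\qquad
\|q(x)-q(y)\|_2^2\le c(\br x+\br y)^M\min(|x-y|^\gamma,1).
\end{equation}
For a function $f$ on $\R^d$ set
\[
\|f\|_*=\sup_x\frac{|f(x)|}{\br x^m}
+\sup_{x\ne y}\frac{|f(x)-f(y)|}{(\br x+\br y)^m|x-y|^b}.
\]

\begin{lemma}\label{kolm}
The field $W$ has a version such that, almost surely,
\begin{equation}\label{W}
\|W(t)-W(s)\|_*\le C|t-s|^a\qquad\text{for all }s,t\in[-1,T+1].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb B$ be the closure of the smooth functions in $C^a([-1,T+1])$. A
standard fractional Brownian motion of parameter $H$ lies in $\mathbb B$, and
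its norm has all moments. The processes $W(\cdot,x)$ and
$W(\cdot,x)-W(\cdot,y)$ are such motions multiplied by $\|q(x)\|_2$ and
$\|q(x)-q(y)\|_2$. For $n\in\mathbb Z^d$, let $N_n$ be the $C^b$ norm of
$x\mapsto W(\cdot,x)\in\mathbb B$ on the cube $n+[0,2]^d$. By \eqref{q} and
Kolmogorov's criterion for Banach-valued processes \cite[Theorem I.2.1]{RY},
$EN_n^p\le c\br n^{pM/2}$ for every large $p$. For such $p$ with
$p(m-M/2)>d$, the sum $\sum_n\br n^{-mp}N_n^p$ is almost surely finite, so
$N_n\le C\br n^m$. This controls the first supremum in $\|\cdot\|_*$, and the
second over $|x-y|\le1$. For $|x-y|>1$ the second is bounded by the first.
\end{proof}

Only times in $[-1,T+1]$ enter the problem on $[0,T]$. We therefore redefine
$W$ to be constant in time on $(-\infty,-1]$ and on $[T+1,\infty)$, so that
\eqref{W} holds for all $s,t\in\R$.

We shall use two textbook facts about parabolic equations.

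\medskip\noindent
\textbf{(A) The classical Feynman--Kac formula.} Let $V$ be locally H\"older
continuous on $[0,T]\times\R^d$, with at most linear growth in $x$. Then
\[
U(t,x)=E^B\Big[u_0(B_t^x)\exp\int_0^tV(s,B^x_{t-s})\,ds\Big]
\]
is a classical solution of $\partial_tU=\frac12\Delta U+VU$ for $t>0$, and
$U(t)\to u_0$ in $L^1_{\rm loc}$ as $t\downarrow0$. (The Markov property gives
$U(t)=P_tu_0+\int_0^tP_{t-s}(VU)(s)\,ds$, and the regularity is that of heat
potentials \cite[Chapter 1]{F}.)

\medskip\noindent
\textbf{(B) Interior Schauder estimates} \cite[Chapter 3, Theorem 5]{F}. Let
$D,D'$ be open balls with $\overline D\subset D'$, and let $\theta\in(0,1)$.
Let $w$ be a classical solution of
$\partial_tw=\frac12\Delta w+\beta\cdot\nabla w+\lambda w$ on $(0,T]\times D'$.
Suppose that $\sup|w|$ and the $C^\theta$ norms of $\beta$ and $\lambda$ on this
set are at most $L$. Then $t^{1/2}|\nabla w|+t|\partial_tw|$ is bounded on
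$(0,T]\times D$, and $w$, $\nabla w$, $\partial_tw$ are H\"older continuous on
$[\tau,T]\times D$ for each $\tau>0$. The bounds depend only on
$d,T,D,D',\theta,L$ and, for the last assertion, $\tau$.

\section{Nonlinear stochastic integral}\label{s3}

For $0<\ep\le1$ let
\[
\dot W^\ep(s,x)=\frac{W(s+\ep,x)-W(s-\ep,x)}{2\ep}.
\]

\begin{definition}
Let $t\le T$ and let $\phi:[0,t]\to\R^d$ be continuous. We denote by
$\int_0^tW(ds,\phi_s)$ the limit in $L^2(\Omega)$, when there is one, of
$I_\ep=\int_0^t\dot W^\ep(s,\phi_s)\,ds$ as $\ep\downarrow0$.
\end{definition}

The next result is known \cite{HLN,CHKN}. We derive it from the classical
Fourier description of Wiener integrals for fractional Brownian motion.

\begin{proposition}\label{exist}
If $\phi$ is H\"older continuous of order $\alpha\le1$ and $\alpha\gamma>1-2H$,
then the integral exists. With $h(s)=\mathbf 1_{[0,t]}(s)q(\phi_s)$ and a
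constant $c_H>0$,
\begin{equation}\label{var}
E\Big(\int_0^tW(ds,\phi_s)\Big)^2
=c_H\int_\R\int_\R\|h(s+r)-h(s)\|_2^2\,|r|^{2H-2}\,ds\,dr .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{q}, $\int_\R\|h(s+r)-h(s)\|_2^2\,ds\le c\min(|r|^{\alpha\gamma},1)$,
so the double integral in \eqref{var} is finite. By Plancherel's theorem it is a
constant multiple of $\int_\R\|\hat h(\xi)\|_2^2|\xi|^{1-2H}d\xi$. The spectral
representation of fractional Brownian motion gives
\[
E[I_\ep I_\delta]=c\int_\R\|\hat h(\xi)\|_2^2\,
\frac{\sin\ep\xi}{\ep\xi}\,\frac{\sin\delta\xi}{\delta\xi}\,|\xi|^{1-2H}d\xi .
\]
By dominated convergence this has a limit as $\ep,\delta\to0$. Hence $I_\ep$ is
Cauchy in $L^2(\Omega)$, and \eqref{var} holds.
\end{proof}

Since $\gamma/2>1-2H$, the proposition applies to almost every Brownian path.
Along these paths the integral can be expressed through the following field.

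\begin{lemma}\label{v}
Almost surely there is a function $v$ on $\R\times\R^d$, differentiable in $x$,
with the following properties.
\begin{itemize}
\item[\rm(i)] For $j=0,1$ and $|x-x'|\le1$,
\[
|\nabla^jv(t,x)|\le C\br x^m,\qquad
|\nabla^jv(t,x)-\nabla^jv(t',x')|\le C\br x^m\big(|t-t'|+|x-x'|^2\big)^{\kappa/2}.
\]
\item[\rm(ii)] The average $v^\ep(t)=\frac1{2\ep}\int_{t-\ep}^{t+\ep}v(s)\,ds$
is of class $C^{1,2}$, and
\begin{equation}\label{veq}
\dot W^\ep=\partial_tv^\ep-\tfrac12\Delta v^\ep+v^\ep .
\end{equation}
\item[\rm(iii)] $|(v-W)(t+\ep,x)-(v-W)(t,x)|\le C\br x^m\ep^{1/2}$ for
$0<\ep\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_r=\partial_r(e^{-r}P_r)=e^{-r}(\frac12\Delta-1)P_r$. We have
$|P_rf(x)|\le c\|f\|_*\br x^m(1+r)$. Derivatives of the heat kernel have
integral zero, so in $\nabla^jP_rf(x)$ we may replace $f$ by $f-f(x)$. This
gives $|\nabla^jP_rf(x)|\le c\|f\|_*\br x^m(1+r)r^{(b-j)/2}$ for $1\le j\le4$.
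Consequently
\begin{equation}\label{K}
|\nabla^jK_rf(x)|\le c\|f\|_*\br x^me^{-r/2}r^{(b-j)/2-1},\qquad j=0,1,2 .
\end{equation}
Define
\[
v(t)=\int_0^\infty K_rF_r(t)\,dr,\qquad F_r(t)=W(t-r)-W(t).
\]

(i) By \eqref{W}, $\|F_r(t)\|_*\le Cr^a$. The integrand and its gradient are
thus bounded by $C\br x^me^{-r/3}r^{\kappa-1}$, which proves the first estimate.
For an increment in time, use
\[
\|F_r(t)-F_r(t')\|_*\le C\min(r,|t-t'|)^a\le Cr^a(|t-t'|/r)^{\kappa/2}.
\]
For an increment in space, \eqref{K} with $j$ and $j+1$ gives the additional
factor $\min(1,|x-x'|r^{-1/2})\le(|x-x'|^2/r)^{\kappa/2}$. The second estimate
follows, since $e^{-r/3}r^{\kappa/2-1}$ is integrable.

(ii) Averaging in time gives $v^\ep(t)=\int_0^\infty K_rF^\ep_r(t)\,dr$, where
$F_r^\ep(t)=-\int_{t-r}^t\dot W^\ep(s)\,ds$ is the average of $F_r$. Hence
\[
\|F_r^\ep(t)\|_*\le C\min(r^a,r\ep^{a-1})\le Cr^{a+1/2}\ep^{-1/2}.
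\]
By \eqref{K} with $j=2$, the second spatial derivatives of $v^\ep$ exist and are
continuous, and
\begin{equation}\label{lap}
|\Delta v^\ep(t,x)|\le C\br x^m\ep^{-1/2}.
\end{equation}
Integrating by parts in $r$, we get
$v^\ep(t)=\int_0^\infty e^{-r}P_r\dot W^\ep(t-r)\,dr$. Since
$\int_0^\infty K_rf\,dr=-f$, it follows that
\[
\partial_tv^\ep(t)=\frac{v(t+\ep)-v(t-\ep)}{2\ep}
=\int_0^\infty K_r\big[\dot W^\ep(t-r)-\dot W^\ep(t)\big]dr
=(\tfrac12\Delta-1)v^\ep(t)+\dot W^\ep(t).
\]

(iii) By \eqref{veq}, the increment of $v-W$ over $[t-\ep,t+\ep]$ equals
$2\ep(\frac12\Delta-1)v^\ep(t)$. Apply \eqref{lap} and (i), with $\ep/2$ in
place of $\ep$.
\end{proof}

We put $v^0=v$. The bounds (i) hold for $v^\ep$ uniformly in $\ep\in[0,1]$, and
\begin{equation}\label{vconv}
|v^\ep-v|+|\nabla v^\ep-\nabla v|\le C\br x^m\ep^{\kappa/2},\qquad
|v^\ep(t,x)-v^\ep(s,x)|\le C\br x^m|t-s|^a .
\end{equation}
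The last estimate comes from \eqref{W}, (iii) and the boundedness in (i).

\section{Feynman--Kac integral}\label{s4}

Fix a path of $W$ satisfying \eqref{W}. For $\ep\in[0,1]$, $t\le T$ and
$x\in\R^d$ define
\[
X^\ep_{t,x}=v^\ep(t,x)-v^\ep(0,B_t^x)+\int_0^tv^\ep(t-r,B_r^x)\,dr
+\int_0^t\nabla v^\ep(t-r,B^x_r)\cdot dB_r .
\]
If $\ep>0$, It\^o's formula for $r\mapsto v^\ep(t-r,B_r^x)$ and \eqref{veq} give
\begin{equation}\label{ito}
X^\ep_{t,x}=\int_0^t\dot W^\ep(s,B^x_{t-s})\,ds .
\end{equation}
By \eqref{vconv} and the It\^o isometry, $X^\ep_{t,x}\to X^0_{t,x}$ in $L^2$
with respect to $B$, for almost every $W$. By Proposition~\ref{exist}, the
right side of \eqref{ito} tends to $\int_0^tW(ds,B^x_{t-s})$ in $L^2$ with
respect to $W$, for almost every $B$. Both are limits in probability on the
product space, so $X^0_{t,x}$ is a version of the exponent in \eqref{fk}. We use
this version, and set
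\[
u^\ep(t,x)=E^B\big[u_0(B^x_t)\exp X^\ep_{t,x}\big],\qquad u=u^0 .
\]

\begin{proposition}\label{expint}
Almost surely, for every $p\ge1$ and every ball $D$, the expectations
$E^B\exp(pX^\ep_{t,x})$ are bounded over $\ep\in[0,1]$, $t\in[0,T]$ and
$x\in D$. In particular $u$ is well defined, the $u^\ep$ are uniformly bounded
on $[0,T]\times D$, and $u^\ep\to u$ pointwise.
\end{proposition}

\begin{proof}
Let $N$ be the It\^o integral in $X=X^\ep_{t,x}$, and let $S$ be its quadratic
variation. Lemma~\ref{v}(i) gives
$|X-N|+S\le C(\br x+\sup_{r\le T}|B_r|)^{2m}$. Since
$E^Be^{2pN-2p^2S}\le1$, the Cauchy--Schwarz inequality yields
\[
\big(E^Be^{pX}\big)^2\le E^Be^{2p(X-N)+2p^2S}
\le E^B\exp\Big(Cp^2\big(\br x+\sup_{r\le T}|B_r|\big)^{2m}\Big).
\]
This is finite because $2m<2$. The convergence of $u^\ep$ follows by uniform
integrability.
\end{proof}

\begin{proposition}\label{w}
Let $w^\ep=e^{-v^\ep}u^\ep$ and $w=w^0$. Almost surely, $w$ is continuously
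differentiable for $t>0$, and $\nabla w^\ep\to\nabla w$ and
$\partial_tw^\ep\to\partial_tw$ pointwise for $t>0$. For every ball $D$,
\begin{equation}\label{wb}
|w^\ep|+t^{1/2}|\nabla w^\ep|+t|\partial_tw^\ep|\le C
\qquad\text{on }(0,T]\times D,\quad\ep\in[0,1].
\end{equation}
\end{proposition}

\begin{proof}
Let $\ep>0$. By \eqref{ito} and (A), $u^\ep$ is a classical solution of
\begin{equation}\label{ueps}
\partial_tu^\ep=\tfrac12\Delta u^\ep+u^\ep\dot W^\ep .
\end{equation}
Substituting $u^\ep=e^{v^\ep}w^\ep$ and using \eqref{veq}, we find
\[
\partial_tw^\ep=\tfrac12\Delta w^\ep+\nabla v^\ep\cdot\nabla w^\ep
+\big(\tfrac12|\nabla v^\ep|^2+v^\ep\big)w^\ep .
\]
The coefficients are locally H\"older continuous by Lemma~\ref{v}(i), and
$w^\ep$ is locally bounded by Proposition~\ref{expint}, in both cases uniformly
in $\ep$. So (B) gives \eqref{wb} for $\ep>0$, and also local equicontinuity of
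$w^\ep$, $\nabla w^\ep$ and $\partial_tw^\ep$ for $t>0$. Since $w^\ep\to w$
pointwise, the Arzel\`a--Ascoli theorem gives the remaining assertions.
\end{proof}

In particular $u=e^vw$ is continuous for $t>0$. Moreover
$\nabla u^\ep\to\nabla u$ pointwise, and $|\nabla u^\ep|\le Ct^{-1/2}$ on
$(0,T]\times D$.

\section{Validation of the Feynman--Kac formula}\label{s5}

We use the notion of solution of \cite{HLN}. The factor $\frac12$ in
\eqref{weak}, which \eqref{she} requires, is omitted there by a misprint.

\begin{definition}
Let $g$ be a random field which is almost surely integrable on $[0,t]\times\R^d$
for each $t$. If $\int_0^t\int_{\R^d}g(s,x)\dot W^\ep(s,x)\,dx\,ds$ converges in
probability as $\ep\downarrow0$, the limit is called the Stratonovich integral
and is written $\int_0^t\int_{\R^d}g(s,x)W(ds,x)\,dx$.
\end{definition}

\begin{definition}
We call $u$ a weak solution of \eqref{she} if, for each
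$\varphi\in C_0^\infty(\R^d)$, almost surely for all $t\ge0$,
\begin{equation}\label{weak}
\int_{\R^d}(u(t)-u_0)\varphi\,dx-\frac12\int_0^t\!\int_{\R^d}u\,\Delta\varphi\,dx\,ds
=\int_0^t\!\int_{\R^d}u(s,x)\varphi(x)W(ds,x)\,dx .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(Q1)}, {\rm(Q2)} and $\frac12-\frac\gamma4<H<\frac12$, and let $u_0$
be bounded and measurable. Then \eqref{fk} is almost surely well defined,
$u\varphi$ is Stratonovich integrable for every $\varphi\in C_0^\infty(\R^d)$,
and $u$ is a weak solution of \eqref{she}.
\end{theorem}

The proof rests on a chain rule for $v(\cdot,x)$. For $\delta\in\{0,\ep\}$ put
\[
A^{\delta,\ep}(s,x)=\int_0^se^{v^\delta(r,x)}\,\partial_rv^\ep(r,x)\,dr,
\qquad A(s,x)=e^{v(s,x)}-e^{v(0,x)} .
\]

\begin{lemma}\label{chain}
Let $R^\ep=A^{0,\ep}-A$. For every $t\in(0,T]$ and every ball $D$,
\begin{equation}\label{R}
\int_D\Big(|R^\ep(t,x)|+\int_0^t|R^\ep(s,x)|\,\frac{ds}s\Big)dx\longrightarrow0
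\quad\text{in probability as }\ep\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in D$ and drop it from the notation. Write
\[
v_r=v(r),\qquad Z_r=v_{r+\ep}-v_r,\qquad Y_r=W(r+\ep)-W(r),\qquad
\eta=2a-\tfrac12\in(0,a).
\]
By \eqref{W} and Lemma~\ref{v}(iii), $Y_r=O(\ep^a)$ and $Z_r=Y_r+O(\ep^{1/2})$.
Here and below the implied constants are of type $C$, uniform in $x\in D$ and in
the time variables.

Since $\partial_rv^\ep=(Z_r+Z_{r-\ep})/2\ep$, shifting the second term by $\ep$
gives
\[
A^{0,\ep}(s)=\frac1\ep\int_0^s\frac{e^{v_r}+e^{v_{r+\ep}}}2\,Z_r\,dr+O(\ep^a).
\]
For bounded $z$, the trapezoidal rule reads
$\frac12(1+e^z)z=e^z-1+\frac1{12}z^3+O(z^4)$. Both $Z_r^3-Y_r^3$ and $Z_r^4$ are
$O(\ep^{1+\eta})$. The integrand above is therefore
\[
e^{v_{r+\ep}}-e^{v_r}+\tfrac1{12}e^{v_r}Y_r^3+O(\ep^{1+\eta}).
\]
As $\ep^{-1}\int_0^s(e^{v_{r+\ep}}-e^{v_r})\,dr=A(s)+O(\ep^a)$, we obtain
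\begin{equation}\label{cubic}
R^\ep(s)=\frac1{12}\int_0^se^{v_r}\mu(dr)+O(\ep^\eta),
\qquad\mu(dr)=\ep^{-1}Y_r^3\,dr .
\end{equation}

For $r\in[0,T]$, the variable $Y_r$ is centered Gaussian with variance
$Q(x,x)\ep^{2H}$. Its correlation with $Y_{r'}$ is $\rho((r-r')/\ep)$, where
\[
\rho(z)=\tfrac12\big(|z+1|^{2H}+|z-1|^{2H}-2|z|^{2H}\big).
\]
This function is bounded by $1$, and it is integrable because $H<\frac12$. The
cubes of two standard jointly Gaussian variables with correlation $\rho$ have
covariance $9\rho+6\rho^3$. Hence, for every interval $I\subset[0,T]$,
\begin{equation}\label{mu}
E\mu(I)^2\le c\,\ep^{6H-2}|I|\min(|I|,\ep)\le c\,\ep^{6H-3/2}|I|^{3/2}
\le c\,\ep^{2\eta}|I|^{3/2}.
\end{equation}

Let $\mathcal D_n$ be the partition of $[0,s]$ into $2^n$ equal intervals. Let
$g_n$ be the step function which, on each of them, takes the value of $e^{v}$ at
the left endpoint. Then $g_n\to e^v$ uniformly, $|g_0|\le C$, and
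$|g_n-g_{n-1}|\le C2^{-na}$ by \eqref{vconv}. Inserting
$e^v=g_0+\sum_{n\ge1}(g_n-g_{n-1})$ in \eqref{cubic} gives
\[
|R^\ep(s,x)|\le C\,\Gamma_\ep(s,x),\qquad
\Gamma_\ep(s,x)=\ep^\eta+\sum_{n\ge0}2^{-na}\sum_{I\in\mathcal D_n}|\mu(I)| .
\]
By \eqref{mu} and $a>\frac14$,
\[
E\Gamma_\ep(s,x)\le c\,\ep^\eta\sum_{n\ge0}2^{-n(a-1/4)}\le c\,\ep^\eta .
\]
For $s\le\ep$ we use instead the direct bound
$|R^\ep(s)|\le C(s\ep^{a-1}+s^a)\le Cs^a$. Thus, for $\ep<t$, the quantity in
\eqref{R} is at most $C$ times a random variable with mean at most
$c\,\ep^\eta(1+\log(t/\ep))$. Since $C$ does not depend on $\ep$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{expint}, $u$ is well defined and $u\varphi$ is almost surely
integrable on $[0,T]\times\R^d$. Fix $t\in(0,T]$ and a ball $D$ containing the
support of $\varphi$. For $\delta\in\{0,\ep\}$ set
\[
J(\delta,\ep)=\int_0^t\!\int_Du^\delta\varphi\,\dot W^\ep\,dx\,ds .
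\]

\emph{Step 1.} By \eqref{ueps} and (A), $J(\ep,\ep)$ equals the left side of
\eqref{weak} with $u^\ep$ in place of $u$. By Proposition~\ref{expint}, it
converges almost surely to the left side of \eqref{weak}. We must show that
$J(0,\ep)$ has the same limit in probability.

\emph{Step 2.} Insert \eqref{veq} in $J(\delta,\ep)$. Integrate the Laplacian by
parts in space. Integrate
$u^\delta\partial_sv^\ep=w^\delta\partial_sA^{\delta,\ep}$ by parts in time,
which is allowed by \eqref{wb} because $A^{\delta,\ep}(s)=O(s)$ for fixed $\ep$.
The result is
\begin{align*}
J(\delta,\ep)={}&\int_0^t\!\int_D\Big(\tfrac12\nabla(\varphi u^\delta)\cdot\nabla v^\ep
+\varphi u^\delta v^\ep\Big)dx\,ds\\
&+\int_D\varphi\Big(w^\delta(t)A^{\delta,\ep}(t)
-\int_0^t\partial_sw^\delta(s)\,A^{\delta,\ep}(s)\,ds\Big)dx .
\end{align*}
Let $J$ denote the right side with $u,v,w,A$ in place of
$u^\delta,v^\ep,w^\delta,A^{\delta,\ep}$.

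\emph{Step 3.} For both values of $\delta$, the first line converges almost
surely to the first line of $J$, since its integrand converges and is dominated
by $Cs^{-1/2}$. Consider the second line. If $\delta=\ep$, then
$A^{\ep,\ep}(s)=e^{v^\ep(s)}-e^{v^\ep(0)}$ tends to $A(s)$ and is bounded by
$Cs^a$. Proposition~\ref{w} and dominated convergence then give
$J(\ep,\ep)\to J$ almost surely. If $\delta=0$, then by \eqref{wb} the second
line differs from that of $J$ by at most $C$ times the quantity in \eqref{R}.
Hence $J(0,\ep)\to J$ in probability.

The Stratonovich integral therefore exists, and \eqref{weak} holds almost surely
for each $t\le T$. The left side of \eqref{weak} is continuous in $t>0$, so it
is a continuous version of the integral, and for this version the identity holds
for all $t$ at once. Finally, $T$ was arbitrary, and $u=\lim u^\ep$ does not
depend on it.
\end{proof}

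\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

\begin{proposition}
If $M<1+2H$, then $E|u(t,x)|^p<\infty$ for all $p\ge1$. If
$\frac14<H<\frac12$ and $1+2H<M<2$, there is a covariance satisfying {\rm(Q1)}
and {\rm(Q2)}, with $d=\gamma=1$, for which $u_0=1$ gives $Eu(1,0)=\infty$.
\end{proposition}

\begin{proof}
Let $\sigma^2$ be the variance \eqref{var} for $\phi_s=B^x_{t-s}$. Given $B$,
the exponent in \eqref{fk} is centered Gaussian. Hence
$E|u(t,x)|^p\le\|u_0\|_\infty^pE^Be^{p^2\sigma^2/2}$, with equality when
$u_0=1$ and $p=1$.

For the first assertion, \eqref{q} gives
$\sigma^2\le c(1+\|B\|_\infty)^M(1+\Phi(B))$, where
\[
\Phi(f)=\int_0^t\!\int_0^t\min(|f_s-f_r|^\gamma,1)\,|s-r|^{2H-2}\,ds\,dr .
\]
The functional $\Phi$ is subadditive, and $\Phi(B)<\infty$ almost surely. If
$\int_0^t|f'|^2\le N^2$, then $\int_0^{t-r}|f_{s+r}-f_s|^2ds\le(Nr)^2$, so by
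Jensen's inequality
\[
\Phi(f)\le c\int_0^\infty\min(Nr,1)^\gamma r^{2H-2}dr=cN^{1-2H}.
\]
Choose $L$ such that $G=\{g:\|g\|_\infty+\Phi(g)\le L\}$ has Wiener measure at
least $\frac12$. By Borell's inequality \cite{Bo}, with probability at least
$1-e^{-N^2/2}$ we have $B=g+f$ with $g\in G$, $f_0=0$ and
$\int_0^t|f'|^2\le N^2$. Thus $P(\sigma^2>cN^{M+1-2H})\le e^{-N^2/2}$ for
$N\ge1$. If $M+1-2H<2$, all exponential moments of $\sigma^2$ are finite.

For the second assertion, take $Q(x,y)=\ell(x)\ell(y)\cos(x-y)$ with
$\ell(x)=(1+x^2)^{M/4}$. Then (Q1) and (Q2) hold, and
\[
\|q(x)-q(y)\|_2^2\ge2\ell(x)\ell(y)(1-\cos(x-y)).
\]
Let $N\ge8$. By the Cameron--Martin formula, the event
$\sup_{s\le1}|B_s-Ns|\le\frac14$ has probability at least $ce^{-N^2/2-N/4}$. On
this event, for $s\in[\frac12,\frac34]$ and $r\in[\frac1N,\frac2N]$, we have
$B_{s+r}-B_s\in[\frac12,\frac52]$ and $B_s\ge N/4$. Hence
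$\|q(B_{s+r})-q(B_s)\|_2^2\ge cN^M$, and \eqref{var} gives
$\sigma^2\ge cN^{M+1-2H}$. Therefore
\[
Eu(1,0)\ge c\exp\big(cN^{M+1-2H}-N^2/2-N/4\big),
\]
and the right side tends to infinity with $N$.
\end{proof}

\end{document}
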